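# A short proof of the stress blow-up for Stokes flow between two nearly touching disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Kang, Kim and Yu proved that the stress around two equal rigid disks at distance $\delta$, freely suspended in a linear Stokes flow, is of exact order $\delta^{-1/2}$. We give a short proof that uses no series expansion. One residue computation determines the singular part of the flow exactly, and one energy inequality shows that the rest has bounded stress. The proof also gives the leading term of the stress throughout the fluid.

## 1. Introduction

Write $z=x+iy$. Let $D_\pm$ be the open disks of radius $R$ centred at $\pm(R+\delta/2)$, and let $\Omega=\mathbb R^2\setminus\overline{D_+\cup D_-}$. For a vector field $u$, put $e(u)=\frac12(\nabla u+\nabla u^T)$. Let $U$ be a linear divergence-free field with

$$e(U)=\begin{pmatrix}A&B\\ B&-A\end{pmatrix},\qquad N:=|A|+|B|>0 .$$

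The velocity $u$, pressure $p$ and stress $\sigma=-pI+2\mu e(u)$ satisfy the following conditions, where $\nu$ is the outer normal of the disks.

* $\mu\Delta u=\nabla p$ and $\nabla\cdot u=0$ in $\Omega$.
* On each circle $\partial D_\pm$, the field $u$ equals some rigid motion, and $\int_{\partial D_\pm}w\cdot\sigma\nu=0$ for every rigid motion $w$.
* At infinity, $u-U=O(|z|^{-1})$ and $|\nabla(u-U)|+|p|=O(|z|^{-2})$.

This is the problem of [1]. As there, we take as known that for each fixed $\delta>0$ it has a solution, smooth up to the boundary. Matrices are measured in the operator norm.

**Theorem 1** (Ammari–Kang–Kim–Yu [1, Theorem 1.1]). *There is an absolute constant $C$ such that, for $0<\delta\le R$,*

$$C^{-1}\mu N\sqrt{R/\delta}\ \le\ \|\sigma\|_{L^\infty(\Omega)}\ \le\ C\mu N\sqrt{R/\delta}.$$

We prove it in the following sharper form.

**Theorem 2.** *Let $\kappa=\dfrac{R\delta}{R\delta+|z|^2}$ and $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. For $0<\delta\le R$ and at every point of $\Omega$,*

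$$p=-12\mu A\sqrt{R/\delta}\;\kappa^2+O(\mu N),\qquad e(u)=B\sqrt{R/\delta}\;\kappa J+O(N),$$

*with absolute implied constants. In particular,*

$$\|\sigma\|_{L^\infty(\Omega)}=\mu\,(12|A|+2|B|)\sqrt{R/\delta}+O(\mu N).$$

### Previous work

The only complete proof of Theorem 1 that I know is the original one [1], which takes 52 journal pages. Besides two explicit singular flows, it constructs three auxiliary flows as infinite series in bipolar coordinates. It bounds their stresses by summation by parts and the Euler–Maclaurin formula, and it computes the asymptotics of seven boundary integrals.

Li and Xu [2], Zhao [3], and Dong, Li, Teng and Zhang [4] treat convex inclusions in a bounded container, using approximate solutions and an energy iteration. In particular, [4] gives the $O(\delta^{-1/2})$ stress bound under symmetry assumptions. These results allow more general shapes. Their lower bounds, however, require a "blow-up factor" to be nonzero, so they do not by themselves give Theorem 1.

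### What is new, and what is borrowed

The main contribution is the proof. We subtract from $u$ two explicit flows, chosen so that in the remainder both disks move as one rigid body.

1. A single residue identity (Lemma 4) gives both coefficients in closed form. The same identity gives a uniform energy bound for the remainder. The angular velocity of the disks, which accounts for the non-elementary constants in [1], is never computed.
2. The remainder is estimated through its scalar stream function, using the inequality $E(r)\le CrE(2r)$ for its energy near the contact point (Lemma 5). This needs neither approximate solutions nor a separate theory for the pressure.

The two explicit flows are, up to normalization, those of [1, §3]. Finding coefficients by reciprocity is also an idea used there. The exact relative velocities (11) should be implicit in Raasch's solution [7], and I claim no novelty for them. Remainders with a common rigid motion appear in [2, 3]. Energy decay in a thin gap is a form of Saint-Venant's principle, used for close inclusions by Li, Li, Bao and Yin [5].

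Apart from Poincaré's inequality, the proof quotes only two textbook local estimates for biharmonic functions. Here $\mathbb B_t(z)$ is the ball of radius $t$ about $z$.

**(I)** If $h$ is biharmonic in $\mathbb B_t(z)$, then $|\nabla h(z)|\le Ct^{-2}\|h\|_{L^2(\mathbb B_t(z))}$.

**(II)** Let $D$ be a disk of radius at least $1$, let $z\notin\overline D$, and let $G=\mathbb B_1(z)\setminus\overline D$. Suppose $h\in C^\infty(\overline G)$ is biharmonic, and that $h$ and $\nabla h$ vanish on the possibly empty arc $\mathbb B_1(z)\cap\partial D$. Then $|\nabla^3h(z)|\le C\|h\|_{H^2(G)}$.

Estimate (II) is local $H^5$ regularity for the Dirichlet problem [6, §15], followed by Sobolev embedding. Its constant is absolute because circles of radius at least $1$ are uniformly smooth. Neither estimate involves a gap.

### Normalization

By scaling and linearity, take $R=\mu=N=1$ and $0<\delta\le1$. Subtracting the same rotation from $u$ and $U$ does not change $\sigma$. With $\nabla^\perp=(\partial_y,-\partial_x)$, we may therefore assume

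$$U=\nabla^\perp\Psi_0,\qquad \Psi_0=-\tfrac12\operatorname{Re}\big((B+iA)z^2\big).$$

All constants are absolute, except in qualitative statements of decay at infinity.

## 2. The stream function

Call a function *rigid* if it is a linear combination of $1,x,y,|z|^2$. These are the stream functions of rigid motions. Extend $u$ into each disk by its rigid motion. The extension is locally Lipschitz and divergence free, so $u=\nabla^\perp\Psi$ on $\mathbb R^2$. The function $\Psi$ is rigid on each disk. In $\Omega$ we have $\nabla p=\nabla^\perp\Delta\Psi$, and hence $\Delta^2\Psi=0$.

Let $\mathcal H$ be the space of real $\varphi\in C^{1,1}_{\rm loc}(\mathbb R^2)$ with $\nabla\varphi=O(|z|^{-1})$ and $\nabla^2\varphi=O(|z|^{-2})$ at infinity. Then $\psi:=\Psi-\Psi_0$ belongs to $\mathcal H$. For $\varphi,h\in\mathcal H$, integration by parts gives $\int\varphi_{xx}h_{yy}=\int\varphi_{xy}h_{xy}$. Consequently

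$$\langle\varphi,h\rangle:=\int_{\mathbb R^2}\Delta\varphi\,\Delta h=\int_{\mathbb R^2}\nabla^2\varphi:\nabla^2h=2\int_{\mathbb R^2}e(\nabla^\perp\varphi):e(\nabla^\perp h).$$

The equilibrium conditions imply

$$\langle\psi,\varphi\rangle=0\quad\text{for every }\varphi\in\mathcal H\text{ that is rigid on each disk.}\tag{1}$$

To see this, put $w=\nabla^\perp\varphi$ and $\tau=\sigma-2e(U)$. Then

$$\langle\psi,\varphi\rangle=\int_\Omega\tau:\nabla w=-\sum_\pm\int_{\partial D_\pm}w\cdot\tau\nu=0,$$

because neither $\sigma$ nor the constant symmetric matrix $e(U)$ exerts a net force or torque on a disk.

The function $\psi$ is even. Indeed, $\psi(-z)$ also satisfies (1), and $\psi(z)-\psi(-z)$ is rigid on each disk because $\Psi_0$ is even. This difference is thus orthogonal to itself, so it is affine. Its gradient decays and it vanishes at $0$, so it is zero. Hence there are real numbers $\alpha,\gamma,b_1,b_2$ with

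$$\Psi=\alpha|z|^2+\gamma\pm(b_1x+b_2y)\quad\text{on }D_\pm.\tag{2}$$

## 3. Two explicit flows

Define $s>0$ and $c,a,m,\rho$ by

$$c=1+\tfrac\delta2=\cosh s,\qquad a=\sinh s,\qquad m=\cosh2s=1+2a^2,\qquad \rho=\sqrt{|z|^2+a^2}.$$

Then $a^2=\delta(1+\delta/4)$, $c\le\frac32$ and $\pm a\in D_\pm$. Moreover,

$$|z\mp c|^2-1=\rho^2\mp2cx,\qquad\text{so}\qquad\Omega=\{2c|x|<\rho^2\}.\tag{3}$$

Put

$$\zeta=\log\frac{|z+a|}{|z-a|},\qquad f=\zeta_x-i\zeta_y=\frac1{z+a}-\frac1{z-a}=\frac{2a}{a^2-z^2}.$$

From $|z\pm a|^2=\rho^2\pm2ax$ we get

$$\tanh\zeta=\frac{2ax}{\rho^2},\qquad |f|=\frac{2a\cosh\zeta}{\rho^2},\qquad \sinh2\zeta=\frac{2ax}{|z-a|^2}+\frac{2ax}{|z+a|^2}.\tag{4}$$

By (3) and (4), $\zeta=\pm s$ on $\partial D_\pm$ and $|\zeta|<s$ in $\Omega$. Let $g(t)=mt-\frac12\sinh2t$, and define the even functions

$$S_1=\begin{cases}x\zeta&\text{in }\overline\Omega,\\ \pm(s+ac)x-\frac a2\rho^2&\text{in }D_\pm,\end{cases}\qquad 
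S_2=\begin{cases}y\,g(\zeta)&\text{in }\overline\Omega,\\ \pm g(s)\,y&\text{in }D_\pm.\end{cases}\tag{5}$$

Both are rigid on each disk.

**Lemma 3.** *The functions $S_1,S_2$ belong to $\mathcal H$. In $\Omega$ we have $\Delta S_j=\operatorname{Im}F_j$, where*

$$F_1=2if,\qquad F_2=-2mf-\frac{2a}{(z-a)^2}-\frac{2a}{(z+a)^2}=-2af^2-4a^2f.\tag{6}$$

*Thus $\nabla^\perp S_j$ is a Stokes flow in $\Omega$ with pressure $p_j=\operatorname{Re}F_j$. Throughout $\Omega$,*

$$\begin{aligned}
e(\nabla^\perp S_1)&=-2a\rho^{-2}J+O(1),&\qquad p_1&=O(1),\\
e(\nabla^\perp S_2)&=O(1),& p_2&=-8a^3\rho^{-4}+O(1).
\end{aligned}\tag{7}$$

*Proof.* We first check that the pieces in (5) agree to first order on the circles. For $S_2$ this follows from $g'(\pm s)=0$. For $S_1$, note that $\rho^2=2cx$ on $\partial D_+$, so the values agree there. Differentiating $\rho^2\tanh\zeta=2ax$ gives $x\nabla\zeta=-a(x-c,y)$ on $\partial D_+$, so the gradients agree too. Evenness takes care of $\partial D_-$. At infinity, $\nabla^n\zeta=O(|z|^{-1-n})$ for $n\ge0$. Hence $S_j\in\mathcal H$.

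In $\Omega$, the last identity in (4) gives

$$S_2=my\zeta+ax\operatorname{Im}\Big(\frac1{z-a}+\frac1{z+a}\Big).$$

For harmonic $h$ we have $\Delta(xh)=2h_x$ and $\Delta(yh)=2h_y$. This gives $\Delta S_j=\operatorname{Im}F_j$. The two forms of $F_2$ agree because $f^2=(z-a)^{-2}+(z+a)^{-2}+f/a$. The Stokes equation $\nabla p_j=\nabla^\perp\Delta S_j$ is the Cauchy–Riemann system for $F_j$.

By (3) and (4), in $\Omega$ we have

$$|f|\le\frac{3a}{\rho^2},\qquad |f'|=\frac{|z||f|^2}{a}\le\frac{9a}{\rho^3},\qquad \Big|f-\frac{2a}{\rho^2}\Big|=\frac{|2xzf|}{\rho^2}\le|zf|\le3.\tag{8}$$

Since $a\le\rho$, the pressure estimates in (7) follow from (6) and (8). Next, $|x|\le\rho^2$ gives $x\nabla^2\zeta=O(1)$, so

$$\nabla^2S_1=\begin{pmatrix}2\zeta_x&\zeta_y\\ \zeta_y&0\end{pmatrix}+x\nabla^2\zeta=\begin{pmatrix}4a\rho^{-2}&0\\0&0\end{pmatrix}+O(1).$$

Finally, $|g'|\le2a^2$ and $|g''|\le6a$ on $[-s,s]$, so

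$$|\nabla^2S_2|\le C\big(a^2|f|+\rho\,a|f|^2+\rho\,a^2|f'|\big)\le C.$$

These two Hessian estimates give the strain estimates in (7). ∎

## 4. The coefficients

**Lemma 4.** *Let $\varphi\in\mathcal H$ be even. Suppose that $\varphi=\beta|z|^2+\operatorname{Re}P(z)$ on $D_+$, where $\beta$ is real and $P$ is a complex polynomial. Then*

$$\langle S_1,\varphi\rangle=8\pi\operatorname{Re}P'(a),\qquad \langle S_2,\varphi\rangle=8\pi\operatorname{Im}\big(aP''(a)-mP'(a)\big).\tag{9}$$

*Proof.* In $\Omega$ we have $\Delta S_j\,\Delta\varphi=4\operatorname{Im}\partial_{\bar z}(F_j\,\partial_z\varphi)$. Apply the formula $\int_G\partial_{\bar z}h=\frac1{2i}\oint_{\partial G}h\,dz$. There is no contribution from infinity, since $F_j\partial_z\varphi=O(|z|^{-3})$. The two circles contribute equally, since $F_j$ and $\varphi$ are even. With $\partial D_+$ oriented counterclockwise, we obtain

$$\int_\Omega\Delta S_j\,\Delta\varphi=\operatorname{Re}\oint_{\partial D_+}F_j\,\big(2P'+4\beta\bar z\big)\,dz.\tag{10}$$

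The term containing $P'$ equals $-4\pi\operatorname{Im}\operatorname{Res}_a(F_jP')$. By (6), the residue is $-2iP'(a)$ for $j=1$ and $2mP'(a)-2aP''(a)$ for $j=2$. This gives the right sides of (9).

It remains to show that the term containing $\beta$ cancels the integral of $\Delta S_j\Delta\varphi$ over the disks. On $\partial D_+$ we have $\bar z=c+(z-c)^{-1}$, and this rational function takes the value $-a$ at $z=a$. Also $f(c)=-2a$.

* For $j=1$, the residues at $a$ and $c$ give $\oint F_1\bar z\,dz=2\pi i\cdot2i\,(a-2a)=4\pi a$. The term is therefore $16\pi a\beta$. The two disks contribute $2\pi(-2a)(4\beta)=-16\pi a\beta$.
* For $j=2$, both residues are real, so the term is zero. The disks contribute zero as well, since $\Delta S_2=0$ there. ∎

Apply Lemma 4 to $\varphi=\psi$. By (2), the polynomial is $P=\gamma+(b_1-ib_2)z+\frac12(B+iA)z^2$. By (1), both products in (9) vanish. Thus $b_1+aB=0$ and $aA-m(aA-b_2)=0$, that is,

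$$b_1=-aB,\qquad b_2=2a^3A/m.\tag{11}$$

We now remove the terms $\pm(b_1x+b_2y)$ from (2). Since $g(s)>0$ and $g(s)=\frac43s^3+O(s^5)$, we may set

$$\lambda_1=\frac{b_1}{s+ac}=-\frac B2+O(a^2),\qquad\lambda_2=\frac{b_2}{g(s)}=\frac{3A}2+O(a^2).\tag{12}$$

Define the remainder and its pressure by

$$v=\psi-\lambda_1S_1-\lambda_2S_2,\qquad q=p-\lambda_1p_1-\lambda_2p_2 .$$

The function $v\in\mathcal H$ is even. In $\Omega$ it is biharmonic and $\nabla q=\nabla^\perp\Delta v$. By (2) and (5), $v+\Psi_0$ equals **the same** rigid function $\ell=\alpha'|z|^2+\gamma'$ on both disks.

## 5. The remainder has bounded stress

**Lemma 5.** *We have $|\nabla^2v|+|q|\le C$ in $\Omega$.*

*Proof.* It suffices to prove

$$|\nabla^3v(z)|\le\frac{C}{1+|z|^2}\qquad(z\in\Omega).\tag{13}$$

Indeed, by (3), every point of $\Omega$ is joined to infinity by a vertical ray in $\Omega$. Both $\nabla^2v$ and $q$ vanish at infinity, and their gradients are bounded by $C|\nabla^3v|$. Integrating (13) along the ray proves the lemma.

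*Step 1: the total energy.* Fix a radial $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on $\mathbb B_3(0)$, which contains both closed disks. The even function $v+\chi\Psi_0\in\mathcal H$ equals $\ell$ on both disks. It is orthogonal to $\psi$ by (1), and to $S_1,S_2$ by Lemma 4 with $P$ constant. It is therefore orthogonal to $v$. The Cauchy–Schwarz inequality gives

$$\langle v,v\rangle\le\langle\chi\Psi_0,\chi\Psi_0\rangle\le C.\tag{14}$$

For $|z|\ge4$, estimate (13) now follows from (I), applied to $\nabla^2v$ on $\mathbb B_{|z|/4}(z)$.

For the remaining points, put

$$W=v+\Psi_0-\ell,\qquad Q_r=(-r,r)^2,\qquad E(r)=\|W\|_{H^2(Q_r)}^2 .$$

The function $W\in C^{1,1}_{\rm loc}(\mathbb R^2)$ vanishes on both disks. In $\Omega$ it is biharmonic and $\nabla^3W=\nabla^3v$. Since $\Delta v=4\alpha'$ on the disks, (14) gives $|\alpha'|\le C$. Since $W$ and $\nabla W$ vanish on a subset of $Q_3$ of area $2\pi$, (14) and Poincaré's inequality give

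$$E(L)\le C_L\quad\text{for each fixed }L\ge3,\text{ uniformly in }\delta.\tag{15}$$

*Step 2: the energy in the gap.* We claim that

$$E(r)\le Cr\,E(2r)\qquad\text{for all }r\ge a.\tag{16}$$

This is trivial if $r\ge\frac14$, so let $a\le r<\frac14$. By (3), the set $\Omega\cap Q_{2r}$ lies in the strip $|x|<5r^2$, and $5r^2<2r$. Thus $W$ and $\nabla W$ vanish on the part of $Q_{2r}$ outside this strip. Poincaré's inequality on horizontal segments gives, with norms in $L^2(Q_{2r})$,

$$\|\nabla W\|\le Cr^2\|\nabla^2W\|,\qquad\|W\|\le Cr^4\|\nabla^2W\|.\tag{17}$$

Choose $0\le\eta\in C_c^\infty(Q_{2r})$ with $\eta=1$ on $Q_r$ and $|\nabla^k\eta|\le Cr^{-k}$ for $k=1,2$. The function $\eta W$ and its gradient vanish on $\partial\Omega$. Two integrations by parts therefore give $\int\nabla^2W:\nabla^2(\eta W)=0$. Expanding this and using (17), we get

$$\int_{Q_r}|\nabla^2W|^2\le C\|\nabla^2W\|\big(r^{-1}\|\nabla W\|+r^{-2}\|W\|\big)\le Cr\,E(2r).$$

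The lower-order terms of $E(r)$ are at most $Cr^4E(2r)$, again by (17). This proves (16).

Applying (16) sixteen times and then (15), we obtain

$$E(r)\le Cr^{16}E(2^{16}r)\le Cr^{16}\qquad(a\le r\le10).\tag{18}$$

*Step 3: the pointwise bound.* Let $z\in\Omega$ with $|z|\le4$, and let $\rho=\rho(z)$, so that $a\le\rho<5$. By evenness we may assume $x\ge0$. By (3),

$$\operatorname{dist}(z,D_-)=\frac{\rho^2+2cx}{|z+c|+1}\ge\frac{\rho^2}7 .$$

Put $t=\rho^2/25\le\min(1,\rho)$. The ball $\mathbb B_t(z)$ misses $D_-$ and lies in $Q_{2\rho}$. Rescale this ball to unit size, so that $D_+$ becomes a disk of radius $1/t\ge1$. Then (II) and (18) give

$$|\nabla^3v(z)|=|\nabla^3W(z)|\le Ct^{-4}\|W\|_{H^2(\mathbb B_t(z))}\le C\rho^{-8}E(2\rho)^{1/2}\le C.$$

This completes the proof of (13). ∎

## 6. Proof of the theorems

By construction,

$$u=U+\nabla^\perp(\lambda_1S_1+\lambda_2S_2+v),\qquad p=\lambda_1p_1+\lambda_2p_2+q.$$

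Insert (7), (12) and Lemma 5. Since $a\le\rho$, the $O(a^2)$ errors in (12) contribute $O(1)$. Hence, throughout $\Omega$,

$$e(u)=\frac{Ba}{\rho^2}\,J+O(1),\qquad p=-\frac{12Aa^3}{\rho^4}+O(1).$$

Replacing $a^2=\delta(1+\delta/4)$ by $\delta$ multiplies each main term by $1+O(\delta)$, and so changes it by $O(\sqrt\delta)$. This proves the two expansions in Theorem 2.

It follows that $\sigma=\delta^{-1/2}(12A\kappa^2I+2B\kappa J)+O(1)$. The matrix in parentheses has norm $12|A|\kappa^2+2|B|\kappa$. This is largest at the point $0\in\Omega$, where $\kappa=1$. Undoing the normalization proves Theorem 2.

Theorem 2 gives the upper bound in Theorem 1. It also gives the lower bound when $\delta/R$ is below a small absolute constant. For the remaining $\delta\le R$, note that $\sigma\to2\mu e(U)$ at infinity, so $\|\sigma\|_{L^\infty(\Omega)}\ge\mu N$. This proves Theorem 1. ∎

**Remark (the refined statements of [1]).** Theorem 2 also contains the norm estimates of [1, Theorems 1.2 and 1.3].

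For the shear flow, $(A,B)=(0,1)$, the pressure is bounded and the strain has exact order $\delta^{-1/2}$. Our stress profile agrees in the gap with that of [1].

For the extensional flow, $(A,B)=(1,0)$, the strain is bounded and the pressure has exact order $\delta^{-1/2}$. Here our stress profile is $12\mu\sqrt{R/\delta}\,\kappa^2I$. The profile printed in Theorem 1.2 of the arXiv version of [1] amounts instead to $2\mu\sqrt{R/\delta}\,(1-4\kappa^2)I$. The difference comes from a slip in the expansions there. The exact pressure in [1, Proposition 3.1(iii)] has leading term $-3\mu R\delta^{-2}\kappa^2$, and its coefficient is asymptotic to $4\delta^{3/2}/\sqrt R$ by [1, Corollary 4.4]. Their product is the pressure in Theorem 2. The blow-up rate is unaffected.
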